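\documentclass[aps,12pt,notitlepage,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\st}[4]{{}^{#1}\!#2_{#3}^{[#4]}}
\newcommand{\ds}{\Delta\hat\sigma}
\newcommand{\api}{\frac{\alpha_s}{\pi}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Charmonium production in polarized hadronic collisions:\\ complete cross sections at order $\alpha_s^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The helicity-dependent cross sections of charmonium hadroproduction, integrated over all transverse momenta, are calculated through order $\alpha_s^3$. Virtual corrections and $\overline{\rm MS}$ mass factorization are included, so no cutoff is needed. Closed expressions are obtained for $\chi_{c0,1,2}$, for color-singlet $\eta_c$ and $J/\psi$, and for the leading color-octet channels. Together with the known unpolarized cross sections they give the double spin asymmetry of $\chi_{cJ}$ and prompt $J/\psi$ production, and its $x_F$ dependence, at next-to-leading order. The large threshold corrections cancel in the analyzing powers of $\chi_{c0}$ and $\chi_{c2}$. For the octet $P$ wave they do not, and its threshold analyzing power becomes $-\frac17(1-6.6\,\alpha_s/\pi)$.
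\end{abstract}

\maketitle

\section{Introduction}

Charmonium production by longitudinally polarized protons has been proposed as a measurement of the gluon helicity distribution at U70 \cite{U70} and at NICA \cite{SPD}. At these energies almost all mesons have transverse momentum $p_T$ below their mass $M$. The natural observable is therefore the spin asymmetry integrated over $p_T$, including the point $p_T=0$.

Likhoded and Luchinsky \cite{LL} studied this problem with the $2\to2$ subprocesses of order $\alpha_s^3$. For $\chi_{c0,2}$ these are singular at $p_T=0$. In \cite{LL} they were cut off at the inverse size of the meson, and the Born cross section was used below the cutoff. The result depends on the cutoff double-logarithmically and contains no virtual corrections. The spin asymmetries were estimated at tree level in the gluon-gluon channel.

For unpolarized beams these limitations were removed by the next-to-leading order (NLO) calculations \cite{KM,MP,PCGMM}, the last of which covers the singlet and octet channels of nonrelativistic QCD (NRQCD) \cite{BBL}. For pseudoscalar quarkonium the next order is now also available \cite{Huss}.

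Less is known for polarized beams. The $2\to1$ asymmetries were given in \cite{CP,GM}, and the tree-level $2\to2$ cross sections in \cite{GTW,DR1,KKMS,MSN}. The work closest to ours is that of Doncheski and Robinett \cite{DR2}, who considered $\chi_{c1}$ production at order $\alpha_s^3$ and the quark-initiated subset of the corrections to $\chi_{c2}$ production. Feng and Zhang \cite{FZ} calculated the $J/\psi$ asymmetry at NLO for nonzero $p_T$, which does not determine the integrated cross section. A recent study for NICA \cite{Sharma} uses the tree-level color-singlet process. To our knowledge, the full NLO correction to the integrated polarized cross section has not been obtained for any channel with a $gg$ Born term.

In this paper we obtain it for all channels that contribute to $\chi_{cJ}$ and prompt $J/\psi$ production at the usual NRQCD accuracy. The main results are eqs.~\eqref{gg}, \eqref{qg} and \eqref{qgV}. The tree amplitudes, the one-loop constants and the splitting kernels are taken from the literature and are quoted where they are used. The method, which needs the real emission amplitudes only in four dimensions, is that of \cite{MNR,MP,PCGMM}; for polarized jets a subtraction of this kind was carried out in \cite{dFFSV}.

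Section II fixes the notation and treats the $2\to1$ process. The partonic cross sections are derived in Section III. Section IV extends them to distributions and compares them with the cutoff prescription, and Section V deals with the asymmetries.

\section{Charmonia}

We assume collinear and NRQCD factorization. The cross section is then a sum over the states $\Q={}^{2S+1}L_J^{[1,8]}$ of a $c\bar c$ pair with mass $M=2m_c$. For $\chi_{cJ}$ the leading states in the velocity expansion are $\st3PJ1$ and $\st3S18$. For $J/\psi$ and $\psi'$ we keep $\st3S11$, $\st1S08$, $\st3S18$ and $\st3PJ8$, and for $\eta_c$ we keep $\st1S01$. The symbol $\st3PJ8$ denotes the sum over $J$, with $\langle O(\st3PJ8)\rangle=(2J+1)\langle O(\st3P08)\rangle$ for each term.

The unpolarized and polarized partonic cross sections are
\[
\hat\sigma=\tfrac12(\hat\sigma_{++}+\hat\sigma_{+-}),\qquad
\ds=\tfrac12(\hat\sigma_{++}-\hat\sigma_{+-}),
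\]
where the subscripts are the helicities of the incoming partons. We use $C_A=3$, $C_F=4/3$, $\beta_0=11-2n_f/3$ and
\[
z=\frac{M^2}{\hat s},\qquad \ell=\ln\frac{M^2(1-z)^2}{z\mu^2},
\]
where $\mu$ is the factorization scale. The color charge of the pair is $C=0$ for singlets and $C=3$ for octets.

Divergences are regularized in $4-2\ep$ dimensions with the 't~Hooft--Veltman prescription for $\gamma_5$. This is the scheme in which the standard $\overline{\rm MS}$ helicity distributions are defined. The collinear limits at $z<1$ are described by the kernels $\Delta P+\ep\,\Delta P'$, with \cite{Vog,dFFSV}
\begin{align}
\Delta P_{gg}&=6\Big[\frac1{1-z}+1-2z\Big], & \Delta P'_{gg}&=12(1-z),\nonumber\\
\Delta P_{gq}&=\tfrac43(2-z), & \Delta P'_{gq}&=\tfrac83(1-z),\label{kern}\\
\Delta P_{qg}&=z-\tfrac12, & \Delta P'_{qg}&=-(1-z).\nonumber
\end{align}

\subsection{$gg\to\Q$}

At tree level the states ${}^1S_0$ and ${}^3P_0$ are produced only by gluons of equal helicities, and ${}^3P_2$ only by gluons of opposite helicities. The amplitudes for ${}^3S_1$ and ${}^3P_1$ vanish. We write the Born cross section \cite{CP,GM} as
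\[
\ds_{gg}^{\rm Born}=N\,b\,\delta(1-z),
\]
with $N$ and $b$ given in Table~\ref{tab}.

\begin{table}[h]
\caption{Normalizations, Born coefficients, and the constants $K$ obtained from eq.~\eqref{K}. The radial wave functions are $R_S$ and $R_P$; the octet matrix elements are normalized as in \cite{BBL}.\label{tab}}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
$\Q$ & $N/\alpha_s^2$ & $b$ & $K$\\ \hline
$\st1S01$ & $\pi^2|R_S(0)|^2/(2M^5)$ & $2/3$ & $\frac{7\pi^2}{12}-\frac{11}3$\\
$\st3S11$ & $5\pi^2|R_S(0)|^2/(9M^5)$ & $0$ & \\
$\st3P01$ & $2\pi^2|R_P'(0)|^2/M^7$ & $6$ & $\frac{7\pi^2}{12}-\frac{19}9$\\
$\st3P11$ & $2\pi^2|R_P'(0)|^2/M^7$ & $0$ & \\
$\st3P21$ & $2\pi^2|R_P'(0)|^2/M^7$ & $-8$ & $5\ln2-\frac{\pi^2}2-\frac{13}3$\\
$\st1S08$ & $5\pi^3\langle O(\st1S08)\rangle/(8M^5)$ & $2/3$ & $\frac{5\pi^2}{24}+\frac73$\\
$\st3S18$ & $\pi^3\langle O(\st3S18)\rangle/(36M^5)$ & $0$ & \\
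$\st3PJ8$ & $5\pi^3\langle O(\st3P08)\rangle/(6M^7)$ & $-2$ & $\frac{3\pi^2}8-\frac73\ln2-\frac{25}6$
\end{tabular}
\end{table}

Let $\sigma_B\delta(1-z)$ be the Born cross section in $4-2\ep$ dimensions. After the coupling is renormalized at the scale $\mu$ and the Coulomb term is absorbed in the long-distance factor, the unpolarized virtual correction is \cite{KM,MP,PCGMM}
\begin{equation}
\api\,\sigma_B\,\delta(1-z)\left\{f_\ep\left[-\frac3{\ep^2}-\frac C{2\ep}+B\right]-\frac{\beta_0}{2\bar\ep}\right\}.
\label{virt}
\end{equation}
Here $f_\ep=(4\pi\mu^2/M^2)^\ep\,\Gamma(1+\ep)$, $1/\bar\ep=1/\ep-\gamma_E+\ln4\pi$, and
\begin{align*}
B(\st1S01)&=C_F\big(\tfrac{\pi^2}4-5\big)+C_A\big(1+\tfrac{5\pi^2}{12}\big),\\
B(\st3P01)&=C_F\big(\tfrac{\pi^2}4-\tfrac73\big)+C_A\big(\tfrac13+\tfrac{5\pi^2}{12}\big),\\
B(\st3P21)&=-4C_F+C_A\big(\tfrac13+\tfrac53\ln2+\tfrac{\pi^2}6\big),\\
B(\st1S08)&=C_F\big(\tfrac{\pi^2}4-5\big)+C_A\big(2+\tfrac{7\pi^2}{24}\big),\\
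B(\st3P08)&=C_F\big(\tfrac{\pi^2}4-\tfrac73\big)+C_A\big(\tfrac{17}{54}+\tfrac{35}{27}\ln2+\tfrac{7\pi^2}{24}\big),\\
B(\st3P28)&=-4C_F+C_A\big(\tfrac{23}{36}+\tfrac79\ln2+\tfrac{5\pi^2}{12}\big).
\end{align*}

No new loop calculation is needed in the polarized case. The one-loop amplitude is the tree amplitude times a spin-independent singular factor, plus a finite remainder. The first part gives the poles of \eqref{virt} for any polarization. The interference of the remainder with the tree amplitude can be evaluated in four dimensions, helicity by helicity. For each of the six states above, the tree amplitude is nonzero for only one value of the product of the gluon helicities. The interference and the Born term are thus confined to the same helicity configuration, and their ratio is the same in $\ds$ as in $\hat\sigma$. Amplitudes that first appear at one loop, such as the equal-helicity amplitude of ${}^3P_2$, contribute only at order $\alpha_s^4$.

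Hence \eqref{virt} holds for $\ds$ with $\sigma_B$ replaced by $\Delta\sigma_B=Nb+O(\ep)$. In the sum $\st3PJ8$ the terms $J=0$ and $J=2$ have the weights $6$ and $-8$, so there $B=4B(\st3P28)-3B(\st3P08)$.

\section{Partonic subprocesses}

For a reaction $a(k_1)\,b(k_2)\to\Q(p)\,c(k_3)$ we measure the invariants in units of $M^2$:
\[
s=\frac1z,\qquad t=\frac{(k_1-k_3)^2}{M^2}=-ry,\qquad u=\frac{(k_2-k_3)^2}{M^2}=-r(1-y),
\]
where $r=s-1$ and $0<y<1$. The transverse momentum is given by $p_T^2=M^2tu/s=M^2(1-z)^2y(1-y)/z$. In $4-2\ep$ dimensions the two-body phase space acquires the factor
\[
\Phi=\frac1{\Gamma(1-\ep)}\left(\frac{4\pi\mu^2}{p_T^2}\right)^{\ep}.
\]

\subsection{$gg\to\Q g$}

\subsubsection{Helicity amplitudes}

By parity and crossing, all squared helicity amplitudes are expressed through two functions $F_+$ and $F$:
\begin{equation}
\frac{d\ds_{gg}}{dt}=\api Nz^2\,G,\qquad G=F_++F(s)-F(t)-F(u).
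\label{G}
\end{equation}
The same sum with all signs positive gives $d\hat\sigma_{gg}/dt$. We take these functions from eqs.~(8)--(19) of \cite{MSN}; the singlet ones go back to \cite{GTW}. Put $P=st+tu+us$, $Q=stu$ and $D=Q-P$. For the $S$ waves
\begin{align*}
\st1S01:&\quad F_+=\frac{P^2}{QD^2}, & F(x)&=x^4F_+,\\
\st1S08:&\quad F_+=\frac{P^2-Q}{QD^2}, & F(x)&=x^4F_+,\\
\st3S11:&\quad F_+=0, & F(x)&=x^2(x-1)^2/D^2,\\
\st3S18:&\quad F_+=0, & F(x)&=(19-27P)\,x^2(x-1)^2/D^2 .
\end{align*}
For $\st3P01$ and $\st3PJ8$ the function $F_+$ is nine times that of $\st1S01$ and $\st1S08$ respectively, and for $\st3P{1,2}1$ it is zero. For all $P$ waves $F(x)=W(x)/(QD^4)$, with
\begin{align*}
W(\st3P01)={}&(x-1)^2\big[Q^2-x^2(x-3)Q+3x^3P\big]^2,\\
W(\st3P11)={}&3Qx^2(x-1)^2\big\{2Q\big[P^2+5P-1-(4P+4x^2-2x-1)(x-1)^2\big]\\
&+(8x-15)Q^2-4P^3+P^2\big\},\\
W(\st3P21)={}&12P^4(3x-1)(x-1)-12P^5x(x-3)-3P^3Q(x-1)(25x-8)\\
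&+12P^4Q(x^2-4x-3)+P^2Q^2(8x^2+9x-15)-2P^3Q^2(x^2-5x-30)\\
&+2P^2Q^3(x-11)+PQ^3(29x^2-51x+18)-Q^4(9x-11),\\
W(\st3PJ8)={}&(x-1)^2(W_0+6W_1+2W_2).
\end{align*}
The three octet terms are
\begin{align*}
W_0={}&9x^8(x-1)^2+Qx^5(6x^3-42x^2+33x-6)+Q^2x^2(x^4-18x^3+44x^2+4)\\
&+Q^3x\big[9x-2(x-1)^2\big]+Q^4,\\
W_1={}&Qx^4(2x^4-6x^3+7x^2-4x+1)+Q^2x^2(x^4-10x^3+11x^2-4x+1)\\
&+Q^3(1+7x^2-2x^3)+Q^4(x-2)/x,\\
W_2={}&6x^4(x-1)^6+Qx^2(6x^6-66x^5+225x^4-354x^3+285x^2-114x+18)\\
&+Q^2(x^6-30x^5+161x^4-336x^3+313x^2-132x+24)\\
&+Q^3(-2x^5+25x^4-110x^3+141x^2-78x+18)/x^2\\
&+Q^4\big[x^4-6(x-1)^3+6x(x-1)\big]/x^4 .
\end{align*}

\subsubsection{Integration over the angle}

The function $G$ is symmetric in $t$ and $u$. At fixed $s$ it therefore depends only on the squared transverse mass
\[
Y=1+\frac{p_T^2}{M^2}=\frac{(1-t)(1-u)}s .
\]
We substitute $t+u=-r$, $tu=s(Y-1)$, $P=s(Y-s)$, $Q=s^2(Y-1)$, $D=srY$ and decompose $G$ into partial fractions in $Y$. For every state the result has the form
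\begin{equation}
G=\frac{3b\,(2s^2-3s+2)}{tu}+R,\qquad R=\sum_{k=-1}^{3}\frac{c_k(s)}{Y^k}.
\label{split}
\end{equation}
For the $S$ waves the remainders are
\begin{align}
R(\st1S01)&=\frac2{sr^2}\Big[-sY+4s^2-3s+2-\frac{2s^2(s^2-s+1)}Y\Big],\label{Rfirst}\\
R(\st1S08)&=\frac2{sr^2}\Big[-sY+4s^2-2s+2-\frac{2(s^2+1)(s^2-s+1)}Y\Big],\\
R(\st3S11)&=\frac2{r^2}\Big[-1+\frac{2s+1}Y-\frac{2s}{Y^2}\Big],\\
R(\st3S18)&=\frac2{r^2}\Big[27sY-81s^2-27s-19\nonumber\\
&\qquad+\frac{54s^3+81s^2+38s+19}Y-\frac{2s(27s^2+19)}{Y^2}\Big].
\end{align}
For the $P$ waves they are\footnote{For $\st3P11$, eq.~(38) in the arXiv version of \cite{MSN} has an overall sign opposite to the one that follows from the amplitudes in eq.~(12) of that paper. We follow the amplitudes. The high-energy check \eqref{HE} confirms this sign.}
\begin{align}
R(\st3P01)&=\frac2{sr^4}\Big[-s(s-3)^2Y+4s^4-27s^3+56s^2-39s+18\nonumber\\
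&\qquad-\frac{18s^6-94s^5+184s^4-156s^3+64s^2-10s+6}{Y}\nonumber\\
&\qquad-\frac{16s^6-60s^5+60s^4-28s^3+16s^2-8s}{Y^2}-\frac{8s^5r}{Y^3}\Big],\\
R(\st3P11)&=\frac6{r^4}\Big[2s(2-s)Y+8s^3-3s^2-10s-1-\frac{10s^4+6s^3-10s^2-10s-2}Y\nonumber\\
&\qquad+\frac{4s^5+6s^4+6s^3-13s^2-4s-1}{Y^2}-\frac{4s^2(s^2+2)r}{Y^3}\Big],\\
R(\st3P21)&=\frac2{sr^4}\Big[-2s(s^2-6s+6)Y+8s^4+3s^3-14s^2-15s+24\nonumber\\
&\qquad+\frac{24s^6-142s^5+286s^4-390s^3+310s^2-94s}Y\nonumber\\
&\qquad+\frac{28s^6-126s^5+258s^4-139s^3-20s^2+s}{Y^2}+\frac{4s^3(5s^2-18)r}{Y^3}\Big],\\
R(\st3PJ8)&=\frac6{sr^3}\Big[s(7-3s)Y+12s^3+4s^2+6s-14\nonumber\\
&\qquad+\frac{2s^5-24s^4-2s^3-85s^2+12s+13}Y\nonumber\\
&\qquad+\frac{8s^5-8s^4+86s^3+32s^2+30s-12}{Y^2}-\frac{16s(3s^2+1)}{Y^3}\Big].\label{Rlast}
\end{align}
A convenient test point is $(s,t,u)=(4,-1,-2)$. There both \eqref{G} and \eqref{split} give $243\,G=2250$, $2070$, $78$, $22542$, $9756$, $2174$, $-5914$ and $6281$, in the order of eqs.~\eqref{Rfirst}--\eqref{Rlast}.

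Since $Y\ge1$, the remainders have no collinear singularities, and
\begin{equation}
H(z)\equiv\int_{-r}^0R\,dt=\sum_{k=-1}^3c_k(s)\,I_k,\qquad I_k=\int_{-r}^0\frac{dt}{Y^k}.
\label{H}
\end{equation}
The first three integrals are elementary. For the other two we use $(t-u)^2=(s+1)^2-4sY$, which gives
\[
\frac{d}{dt}\,\frac{t-u}{Y^k}=\frac{k(s+1)^2}{sY^{k+1}}-\frac{4k-2}{Y^k}.
\]
The left-hand side integrates to $2r$. Thus
\begin{gather}
I_{-1}=r+\frac{r^3}{6s},\qquad I_0=r,\qquad I_1=\frac{2s\ln s}{s+1},\nonumber\\
I_2=\frac{2s(I_1+r)}{(s+1)^2},\qquad I_3=\frac{s(3I_2+r)}{(s+1)^2}.
\label{I}
\end{gather}
In other words, $H$ is read off from \eqref{Rfirst}--\eqref{Rlast} by the replacement $Y^{-k}\to I_k$.

\subsubsection{Cancellation of the singularities}

In the soft limit the squared amplitude is the Born one times the spin-independent eikonal factor
\[
\frac{C_AM^2}{(k_1k_3)(k_2k_3)}-\frac{CM^2}{(pk_3)^2}\simeq\frac4{M^2(1-z)^2}\Big[\frac{C_A}{y(1-y)}-C\Big].
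\]
The additional soft singularity peculiar to $P$ waves is proportional to the ${}^3S_1$ Born amplitude \cite{PCGMM}, which vanishes in this channel. Combining the soft limit with the two collinear ones, we find the singular part of the azimuthally averaged real emission in $4-2\ep$ dimensions:
\begin{equation}
d\ds^{\rm sing}=\frac{\alpha_s}{2\pi}\,\Delta\sigma_B\,z\left[\frac{\Delta P_{gg}+\ep\Delta P'_{gg}}{y(1-y)}-\frac{2C}{1-z}\right]\Phi\,dy .
\label{sing}
\end{equation}

The explicit amplitudes agree with this form. Because $\Delta P_{gg}=6(2s^2-3s+2)/(sr)$, the first term of \eqref{sing} at $\ep=0$ is exactly the first term of \eqref{split}. Expanding \eqref{Rfirst}--\eqref{Rlast} at small $r$, with $Y-1=O(r^2)$, gives $R=-bC/r^2+O(1/r)$, which reproduces the second term. The difference between the full real emission and \eqref{sing} is therefore integrable. It can be evaluated in four dimensions and equals
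\begin{equation}
\api N\Big[z^2H(z)+\frac{bCz}{1-z}\Big].
\label{reg}
\end{equation}

To integrate \eqref{sing} we use
\begin{gather*}
\int_0^1\frac{[y(1-y)]^{-1-\ep}}{\Gamma(1-\ep)}\,dy=-\frac2\ep\,\Gamma(1+\ep)\Big[1-\frac{\pi^2\ep^2}3+O(\ep^3)\Big],\\
\int_0^1\frac{[y(1-y)]^{-\ep}}{\Gamma(1-\ep)}\,dy=\Gamma(1+\ep)\big[1+2\ep+O(\ep^2)\big],\\
(1-z)^{-1-2\ep}=-\frac{\delta(1-z)}{2\ep}+\Big[\frac1{1-z}\Big]_+-2\ep\Big[\frac{\ln(1-z)}{1-z}\Big]_++O(\ep^2),
\end{gather*}
with the plus distributions defined on $[0,1]$. Let $\Delta P^+_{gg}$ be the kernel \eqref{kern} with $1/(1-z)$ replaced by the plus distribution, and put
\begin{equation}
U(z)=12\Big[\frac{\ln(1-z)}{1-z}\Big]_++6\ln\frac{M^2}{z\mu^2}\Big[\frac1{1-z}\Big]_++6(1-2z)\,\ell-12(1-z).
\end{equation}
Then
\begin{align}
\ds^{\rm sing}=\api\Delta\sigma_B\Big\{&f_\ep\Big[\frac3{\ep^2}+\frac C{2\ep}-\pi^2+C\Big]\delta(1-z)\nonumber\\
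&-\frac z{\bar\ep}\,\Delta P^+_{gg}+zU-Cz\Big[\frac1{1-z}\Big]_+\Big\}.
\label{singint}
\end{align}
Mass factorization for the two incoming gluons adds
\begin{equation}
\api\Delta\sigma_B\,\frac z{\bar\ep}\Big[\Delta P_{gg}^++\frac{\beta_0}2\delta(1-z)\Big].
\label{ct}
\end{equation}
All poles cancel in the sum of \eqref{virt}, \eqref{singint} and \eqref{ct}. They share the factor $\Delta\sigma_B$, so its $O(\ep)$ terms are not needed. The finite coefficient of $\delta(1-z)$ is
\begin{equation}
K=B-\pi^2+C,
\label{K}
\end{equation}
which gives the last column of Table~\ref{tab}.

We now add \eqref{reg} and the Born term, and express the coupling at an arbitrary scale $\mu_R$. The complete gluon-gluon cross section is
\begin{align}
\ds_{gg}={}&Nb\,\delta(1-z)\Big[1+\api\Big(K+\frac{\beta_0}2\ln\frac{\mu_R^2}{\mu^2}\Big)\Big]\nonumber\\
&+\api N\Big\{b\,z\,U(z)+z^2(1-z)H(z)\Big[\frac1{1-z}\Big]_+\Big\}.
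\label{gg}
\end{align}
The function $z^2(1-z)H$ tends to $-bC$ as $z\to1$, so for singlet states the last term is simply $z^2H$. For the states with $b=0$ only this term remains, and it is their leading contribution.

\subsection{$qg\to\Q q$, $\bar qg\to\Q\bar q$}

Quarks and antiquarks give equal cross sections. We assign the momentum $k_1$ to the quark. These reactions have no soft singularity and at most one collinear pole. Since $\int_0^1y^{-1-\ep}(1-y)^{-\ep}dy=-1/\ep+O(\ep)$, the pole term and its $\overline{\rm MS}$ counterterm add up to
\begin{equation}
\frac{\alpha_s}{2\pi}\,\Delta\sigma_B\,z\,\big[\Delta P\,\ell-\Delta P'\big],
\label{pole}
\end{equation}
with the appropriate kernel and Born cross section. The rest is integrated in four dimensions.

\subsubsection{$\Q={}^1S_0,\ {}^3P_J$}

Here the quark emits a gluon of virtuality $-\tau M^2$, where $\tau=-t$, and this gluon fuses with the incoming one. Consider a frame in which the two gluons are collinear. At fixed helicity of the real gluon, different helicities of the virtual one lead to different spin states of the pair, so they do not interfere. The longitudinal state does not contribute to $\ds$. The transverse states with helicity equal and opposite to that of the quark are emitted with weights $s^2$ and $u^2$. With $a=1+\tau=s+u$ this gives
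\begin{equation}
\frac{d\ds_{qg}}{d\tau}=\api N\,\frac{2z^2}3\,\frac{s^2-u^2}{\tau a^2}\,\varphi,\qquad \varphi=T_0^2-T_2^2 .
\label{dqg}
\end{equation}
The amplitudes $T_0$ and $T_2$ describe the fusion of two transverse gluons with total spin projection $0$ and $2$. The collinear limit fixes their normalization to $\varphi(0)=b$.

Up to color these amplitudes are the two-photon form factors of \cite{KKS,SBG}. For ${}^1S_0$, ${}^3P_0$, ${}^3P_1$ and ${}^3P_2$ one has
\[
T_0^2=\frac23,\qquad\frac{2(3+\tau)^2}{3a^2},\qquad\frac{4\tau^2}{a^2},\qquad\frac{4\tau^2}{3a^2},
\]
while $T_2^2=8/a^2$ for ${}^3P_2$ and $T_2=0$ otherwise. The sums $T_0^2+T_2^2$ reproduce the terms proportional to $s^2+u^2$ in the unpolarized cross sections of \cite{LL}. For octet states the color factor changes in the same way as in the Born term and is contained in $N$.

In all cases $\varphi=f_0+f_1/a+f_2/a^2$, with $f_0+f_1+f_2=b$:
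\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 &\ \st1S0{1,8}\ &\ \st3P01\ &\ \st3P11\ &\ \st3P21\ &\ \st3PJ8\\ \hline
f_0&2/3&2/3&4&4/3&6\\
f_1&0&8/3&-8&-8/3&-8\\
f_2&0&8/3&4&-20/3&0\\ \hline
\kappa\equiv2b+2f_1+3f_2\ &4/3&76/3&-4&-124/3&-20
\end{array}
\]
We use $s^2-u^2=a(2s-a)$ and $(a^{-j}-1)/(a-1)=-(a^{-1}+\dots+a^{-j})$. The regular part of \eqref{dqg} then follows from
\[
z\int_1^s\frac{da}{a-1}\Big[\frac{2s-a}a\,\varphi-(2s-1)b\Big]=\big[b(2-z)+f_0z\big]\ln z-(2f_1+3f_2)(1-z).
\]
Adding \eqref{pole} with the kernel $\Delta P_{gq}$, we obtain
\begin{equation}
\ds_{qg}=\api N\,\frac{2z}3\Big[b(2-z)\ln\frac{M^2(1-z)^2}{\mu^2}+f_0\,z\ln z-\kappa(1-z)\Big].
\label{qg}
\end{equation}

The limit $z\to0$ provides a check of \eqref{gg} and \eqref{qg}. Both reactions are then dominated by gluon exchange, so their ratio should tend to $2\Delta P_{gg}(0)/\Delta P_{gq}(0)=9$. In this limit $I_1\to2\ln s$, $I_2\to2$ and $I_3\to1$. For the five columns above, eq.~\eqref{H} gives
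\[
zH\to-8\ln s,\quad-72\ln s-80,\quad24,\quad96\ln s+152,\quad24\ln s+96 .
\]
Each of these equals $-12b\ln s+12b-6\kappa$. Since $U\to12[\ln s+\ln(M^2/\mu^2)-1]$, we indeed find
\begin{equation}
\ds_{gg}\simeq9\,\ds_{qg}\simeq\api\,6Nz\Big[2b\ln\frac{M^2}{\mu^2}-\kappa\Big].
\label{HE}
\end{equation}
The two sides come from independent inputs, the three-gluon amplitudes and the two-gluon form factors.

\subsubsection{$\Q={}^3S_1$}

The singlet state is not produced in this reaction. For the octet there are five diagrams. Let $\xi$ and $e$ be the polarization vectors of the gluon and of the outgoing pair, $A$ and $A'$ their colors, and $J^\mu=\bar u(k_3)\gamma^\mu u(k_1)$. We set $M=1$ and omit a common factor.

The two diagrams with the gluon attached to the light quark give $c_sn_s/s+c_un_u/u$, where $c_s=T^{A'}T^A$, $c_u=T^AT^{A'}$ and
\[
n_s=\bar u(k_3)\,\hat e(\hat k_1+\hat k_2)\hat\xi\,u(k_1),\qquad
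n_u=\bar u(k_3)\,\hat\xi(\hat k_3-\hat k_2)\hat e\,u(k_1).
\]
By the Dirac equation,
\[
n_s-n_u=2\big[(p\xi)(eJ)+(ek_2)(\xi J)-(e\xi)(k_2J)\big]\equiv V,
\]
which is the contracted three-gluon vertex. The diagram with this vertex gives $(c_s-c_u)V/t$.

In the last two diagrams the gluon is attached to the heavy quark line. Their traces are opposite in sign, so their color factors combine into a commutator. The trace is
\[
{\rm Tr}\big[\hat e(\hat p+1)\hat\xi(\hat p/2-\hat k_2+1/2)\hat J\big]=2V,
\]
compared with ${\rm Tr}[\hat e(\hat p+1)\gamma^\mu]=4e^\mu$ in the other diagrams, and the heavy quark denominator is $(t-1)/2$. These two diagrams give $(c_s-c_u)V/[t(t-1)]$. The relative signs are confirmed by the vanishing of the total under $\xi\to k_2$.

Since $t-1=-(s+u)$, the total amplitude is
\[
\frac{c_sn_s}s+\frac{c_un_u}u-\frac{(c_s-c_u)(n_s-n_u)}{s+u}
=\frac{uc_s+sc_u}{s+u}\Big(\frac{n_s}s+\frac{n_u}u\Big).
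\]
This is an instance of the factorization of color found in \cite{Zhu,GHL}. The square of the first factor is proportional to $4-9su/(s+u)^2$. The second factor is the amplitude of the Drell--Yan subprocess $qg\to\gamma^*q$. Summed over $e$, its square is proportional to $(s-1)^2/(-su)$ for equal initial helicities and to $(1-u)^2/(-su)$ for opposite ones.

The normalization is fixed by the limit $u\to0$ and the Born cross section $\hat\sigma(q\bar q\to\st3S18)=\frac{64}3N\delta(1-z)$ \cite{CL}. Thus
\begin{equation}
\frac{d\ds_{qg}}{dt}=\api N\,\frac{4z^2}3\Big[4-\frac{9su}{(s+u)^2}\Big]\frac{(s-1)^2-(1-u)^2}{-su}.
\label{dqgV}
\end{equation}
With a plus sign in the last numerator this is the unpolarized result of \cite{CL}.

The product of the last two factors in \eqref{dqgV} has the pole $4(s-2)/(-u)$. With the pole removed, the term with the coefficient 4 integrates to $-2r(s+3)/s$. The term with the coefficient 9 gives
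\[
9\int_1^s\frac{(2s-a)(a-2)}{a^2}\,da=18(s+1)\ln s-45r .
\]
We add \eqref{pole} with the kernel $\Delta P_{qg}$ and $\Delta\sigma_B=-\frac{64}3N$, and obtain
\begin{equation}
\ds_{qg}(\st3S18)=\api N\,\frac{4z}3\Big[4(1-2z)\,\ell-18(1+z)\ln z-(1-z)(55+6z)\Big].
\label{qgV}
\end{equation}
Without the non-abelian term of \eqref{dqgV} the bracket would be $-4[(2z-1)\ell+\frac52-z-\frac32z^2]$. This is the known $\overline{\rm MS}$ coefficient of the polarized Drell--Yan process \cite{Geh}.

\subsection{$q\bar q\to\Q$, $q\bar q\to\Q g$}

Through order $\alpha_s^3$ the incoming quark and antiquark lie on the same massless fermion line in every diagram, so they annihilate only with opposite helicities. The standard polarized $\overline{\rm MS}$ scheme includes the finite subtraction that preserves this property \cite{Vog}. Hence
\begin{equation}
\ds_{q\bar q}=-\hat\sigma_{q\bar q}
\label{qq}
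\end{equation}
for every state, where $\hat\sigma_{q\bar q}$ is the unpolarized cross section of \cite{PCGMM}. In particular, the soft pole of $q\bar q\to{}^3P_J\,g$ is absorbed in $\langle O(\st3S18)\rangle$ exactly as for unpolarized beams. All other quark-quark channels start at order $\alpha_s^4$.

\section{Hadronic cross sections}

For hadrons with squared c.m.\ energy $S$ and helicity distributions $\Delta f_a$,
\begin{equation}
\Delta\sigma=\sum_{\Q}\sum_{a,b}\int dx_1dx_2\,\Delta f_a(x_1,\mu)\,\Delta f_b(x_2,\mu)\,\ds_{ab}\Big(z=\frac{M^2}{x_1x_2S}\Big).
\label{had}
\end{equation}
Equations \eqref{gg}, \eqref{qg}, \eqref{qgV} and \eqref{qq} supply every term of this sum through order $\alpha_s^3$. The prompt $J/\psi$ cross section is obtained by adding the $\chi_{cJ}$ and $\psi'$ contributions with their branching fractions.

The same results determine distributions. Let events be counted with a smooth weight that depends on the momentum of the pair, for example through
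\[
x_F=x_1\big[1-(1-z)(1-y)\big]-x_2\big[1-(1-z)y\big].
\]
Denote the azimuthally averaged weight by $\Omega(z,y)$, and put $\Omega_0=\Omega(z,0)$, $\Omega_1=\Omega(z,1)$ and $\bar\Omega=(\Omega_0+\Omega_1)/2$. In \eqref{split} we write $r/(tu)=1/(-t)+1/(-u)$. We then add and subtract $\Omega_0$ in the first pole, $\Omega_1$ in the second, and $\bar\Omega$ in $R$. The two poles and their counterterms contributed equally to \eqref{gg}, so
\begin{align}
\ds_{gg}[\Omega]=\bar\Omega\,\ds_{gg}+\api Nz^2\int_{-r}^0dt\,\Big\{&\frac{3b(2s^2-3s+2)}r\Big[\frac{\Omega-\Omega_0}{-t}+\frac{\Omega-\Omega_1}{-u}\Big]\nonumber\\
&+R\,(\Omega-\bar\Omega)\Big\}.
\label{weight}
\end{align}
Near the singular points $\Omega-\Omega_0=O((1-z)\sqrt y)$, and similarly for $\Omega_1$. The last integral therefore converges in four dimensions, including the subsequent integration over $z$. In the same way $\ds_{qg}[\Omega]=\Omega_c\,\ds_{qg}+\int(\Omega-\Omega_c)\,d\ds_{qg}$, where $\Omega_c=\Omega_0$ for \eqref{dqg} and $\Omega_c=\Omega_1$ for \eqref{dqgV}.

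We can now identify what a cutoff prescription omits. Take a singlet state and a cutoff $p_0=\lambda M$ with $\lambda\to0$. The region $p_T>p_0$ contains the whole contribution of $R$ in this limit. The pole term of \eqref{split} contributes there
\[
\api Nb\,z\,\Delta P_{gg}\cdot2\,{\rm arccosh}\frac{1-z}{2\lambda\sqrt z},\qquad 1-z>2\lambda\sqrt z .
\]
At fixed $z$ the factor $2\,{\rm arccosh}$ tends to $\ln[(1-z)^2/(z\lambda^2)]$. The coefficient of $\delta(1-z)$ is
\[
12\int_{2\lambda}^1\frac{dw}w\,{\rm arccosh}\frac w{2\lambda}=6\ln^2\lambda-\frac{\pi^2}2+o(1).
\]
Subtracting these terms from \eqref{gg} with $\mu_R=\mu$, we get, as a distribution in $z$,
\begin{align}
\ds_{gg}(p_T<p_0)=Nb\,\Big\{&\delta(1-z)+\api\Big(K+\frac{\pi^2}2-\frac32\ln^2\frac{M^2}{p_0^2}\Big)\delta(1-z)\nonumber\\
&+\api z\Big[\Delta P^+_{gg}\ln\frac{p_0^2}{\mu^2}-12(1-z)\Big]+o(1)\Big\}.
\end{align}
The prescription of \cite{LL} keeps only the first term. The others are of the same order as the $2\to2$ cross section and cancel its dependence on $p_0$.

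\section{Spin asymmetries}

The double spin asymmetry is $A_{LL}=\Delta\sigma/\sigma$, with $\Delta\sigma$ from \eqref{had} and $\sigma$ from \cite{PCGMM}. At low energies the parton luminosities fall steeply, which enhances the terms of \eqref{gg} that are singular at $z=1$.

The derivation of these terms applies equally to unpolarized beams, because the two $g\to g$ kernels have the same pole $6/(1-z)$. For a single state ${}^1S_0$, ${}^3P_0$ or ${}^3P_2$, the delta function and the plus distributions in $\ds_{gg}$ are therefore ${\rm sign}(b)$ times those in $\hat\sigma_{gg}$. The threshold analyzing powers, $+1$ for $\eta_c$ and $\chi_{c0}$ and $-1$ for $\chi_{c2}$, receive no correction at this order. In particular the large constant $K(\st3P21)\approx-5.8$ drops out of the expansion of the color-singlet $\chi_{c2}$ asymmetry to relative order $\alpha_s$. The hadronic asymmetry is still corrected by the regular terms, by the quark channels, and by the different shapes of the polarized and unpolarized luminosities.

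The octet $P$ wave behaves differently, since its $J=0$ and $J=2$ parts have opposite analyzing powers and different corrections. From \eqref{K},
\[
K_0=\frac56+\frac{35}9\ln2+\frac{5\pi^2}{24},\qquad K_2=-\frac5{12}+\frac73\ln2+\frac{\pi^2}4 .
\]
The plus distributions are common to the two parts and cancel in the ratio. The threshold analyzing power is
\begin{align}
\hat a_{LL}(\st3PJ8)&=\frac{6(1+K_0\alpha_s/\pi)-8(1+K_2\alpha_s/\pi)}{6(1+K_0\alpha_s/\pi)+8(1+K_2\alpha_s/\pi)}\nonumber\\
&=-\frac17\Big[1-\api\,\frac{90+112\ln2-3\pi^2}{21}+O(\alpha_s^2)\Big].
\end{align}
The coefficient of $\alpha_s/\pi$ is approximately $6.6$. At $\alpha_s=0.3$ the first-order term is about $60\%$ of the Born value.

This matters for direct $J/\psi$ production. At $\mu_R=\mu$ the $\delta(1-z)$ terms of its gluon-gluon cross sections are proportional to
\begin{align*}
\ds_{gg}:&\quad\langle O(\st1S08)\rangle\Big(1+4.39\,\api\Big)-\frac{\langle O(\st3P08)\rangle}{m_c^2}\Big(1-2.08\,\api\Big),\\
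\hat\sigma_{gg}:&\quad\langle O(\st1S08)\rangle\Big(1+4.39\,\api\Big)+\frac{7\langle O(\st3P08)\rangle}{m_c^2}\Big(1+4.49\,\api\Big).
\end{align*}
The unpolarized combination of matrix elements is almost only rescaled. In the polarized one the relative weight of the two matrix elements changes substantially, so it cannot be obtained from the leading order result with the unpolarized correction factor.

\section{Conclusion}

We have derived the polarized partonic cross sections for $\chi_{cJ}$, $J/\psi$, $\psi'$ and color-singlet $\eta_c$ production through order $\alpha_s^3$. They contain only rational functions, logarithms and the standard threshold distributions, and they involve no cutoff. They bring the $p_T$-integrated spin asymmetry and its $x_F$ dependence to the order at which the unpolarized $\chi_{cJ}$ and $J/\psi$ cross sections were obtained in \cite{PCGMM}, and they can be used with NLO helicity distributions.

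The threshold analyzing powers of $\chi_{c0}$ and $\chi_{c2}$ are unchanged by the corrections, while that of the octet $P$ wave changes strongly. This gives a further reason to separate the $\chi_{c2}$ signal experimentally, as recommended in \cite{LL}.

The calculation is of fixed order and leading twist, and it keeps the lowest order in the quark velocity within each channel. For $\st3S11$ and $\st3P11$ the order $\alpha_s^3$ is the leading one. The shape of the spectrum at $p_T\ll M$ requires resummation and is not described here. We have not carried out the numerical convolution \eqref{had} with parton distributions.

\end{document}
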